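# Almost semipositive Ricci curvature on manifolds with nef anticanonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a compact Kähler manifold with nef anticanonical bundle carries Kähler metrics of diameter one and Ricci curvature at least −κ, for every κ > 0. We prove that it does, along the ray of any Kähler class, when its rationally connected factor is of log canonical Calabi–Yau type, has semipositive Ricci curvature, or has dimension at most two. This gives a metric characterization of anticanonical nefness for surfaces and for manifolds of Calabi–Yau type in every dimension. The proof rests on a diameter estimate which allows the entropy of the volume forms to diverge. The general nef case is reduced to an integrability estimate on rationally connected manifolds, and is left open.

**Keywords.** Compact Kähler manifold, nef anticanonical bundle, Ricci curvature, diameter, entropy, Monge–Ampère equation, rationally connected manifold

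**MSC classification 2020.** 32Q15, 32J27, 32W20, 53C55

## 1. Main results

Campana, Demailly and Peternell [CDP15] showed that the universal cover of a compact Kähler manifold with semipositive Ricci curvature is an isometric product of Ricci flat and rationally connected factors. The holomorphic part of this statement is now known when $K_X^{-1}$ is only nef, by [CH19] in the projective case and [MWWZ25] in general. Precisely, a finite étale cover of $X$ has the form
$$(\widetilde Y\times Z)/\pi_1(Y).\tag{$*$}$$
Here $Y$ is compact Kähler with $c_1(Y)=0$, $Z$ is a rationally connected projective manifold, and $\pi_1(Y)$ acts diagonally through a representation in $\operatorname{Aut}(Z)$. We call $Z$ the *rationally connected factor* of $X$.

The metric part fails in the nef case, and Remark 1.7 of [CDP15] proposes to recover it from Gromov–Hausdorff limits. By [DPS93], every Kähler class contains metrics with $\operatorname{Ricci}(\omega)\ge-\varepsilon\omega$. However, their diameter is not controlled, so the negative curvature need not be small at the scale of the whole manifold.

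Let us call a Kähler class *almost Ricci semipositive* if, for every $\kappa>0$, it contains a Kähler metric $\omega$ with
$$\operatorname{diam}(X,\omega)^2\,\operatorname{Ricci}(\omega)\ge-\kappa\,\omega .$$
This is the usual scale invariant condition of almost nonnegative Ricci curvature. Our aim is to deduce it from nefness.

Fix a Kähler metric $\omega_0$ with $\int_X\omega_0^n=1$, where $n=\dim X$, and put $\theta=\operatorname{Ricci}(\omega_0)$. An *$\varepsilon$-weight* is a quasi-plurisubharmonic function $\psi$ such that $\theta+i\partial\bar\partial\psi\ge-\varepsilon\omega_0$. Thus $K_X^{-1}$ is nef exactly when smooth $\varepsilon$-weights exist for all $\varepsilon>0$. If $e^{-\psi}$ is integrable, we set
$$\operatorname{Ent}(\psi)=\int_X f\log f\;\omega_0^n\ \ge 0,\qquad f=\frac{e^{-\psi}}{\int_Xe^{-\psi}\omega_0^n}.$$
We denote by $H(\varepsilon)$ the infimum of $\operatorname{Ent}(\psi)$ over all such $\varepsilon$-weights.

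**1.1. Entropy criterion.** *Let $X$ be a compact Kähler manifold with $K_X^{-1}$ nef. If*
$$\liminf_{\varepsilon\to0}\ \varepsilon H(\varepsilon)=0,$$
*then the class of $\omega_0$ is almost Ricci semipositive.*

**1.2. Remark.** The closest earlier results are the diameter bounds of Fu–Guo–Song [FGS20], Guo–Phong–Song–Sturm [GPSS22] and Guedj–Guenancia–Zeriahi [GGZ23]. They assume uniform bounds on the volume densities, in $L^p$ or in Orlicz norms which dominate the entropy. Such bounds are in general unavailable for $\varepsilon$-weights, see Remark 5.3. The work of Fu–Guo–Song–Wang [FGSW26] on fundamental groups avoids the diameter and controls the lengths of generators instead.

A projective manifold $Z$ is of *Calabi–Yau type* if there is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}-K_Z$ with $(Z,D)$ log canonical. The pair is not required to be klt.

**1.3. Main theorem.** *Let $X$ be a compact Kähler manifold with $K_X^{-1}$ nef. Assume that its rationally connected factor is a product of manifolds $Z_i$, each satisfying one of the following conditions:*

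(a) *$Z_i$ is of Calabi–Yau type;*

(b) *$K_{Z_i}^{-1}$ is hermitian semipositive;*

(c) *$\dim Z_i\le2$.*

*Then every Kähler class of $X$ is almost Ricci semipositive.*

There is no assumption on the monodromy in $(*)$, which may be unipotent. The proof passes through an integrability condition. We say that $X$ is *tame* if there is a number $N$ such that, for every small $t>0$, some $t$-weight $\psi\le0$ satisfies
$$\int_Xe^{-(1-t)\psi}\,\omega_0^n\le t^{-N}.$$
This does not depend on $\omega_0$, as we shall see in Section 3.

**1.4. Tameness principle.** *Let $X$ be a compact Kähler manifold with $K_X^{-1}$ nef.*

(a) *If $X$ is tame, then $\liminf_{\varepsilon\to0}\varepsilon H(\varepsilon)=0$.*

(b) *If the rationally connected factor of $X$ is tame, then so is $X$.*

**1.5. Remark.** Theorem 1.3 falls short of covering all manifolds with nef anticanonical bundle. By 1.1 and 1.4, the general statement would follow if all rationally connected manifolds with nef anticanonical bundle were tame. We do not know whether this holds in dimension three and higher.

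## 2. Proof of the entropy criterion

We use two known estimates. The first is the uniform Skoda inequality [Tia87]. There are constants $\alpha>0$ and $A\ge1$, depending only on $(X,\omega_0)$, such that
$$\int_Xe^{-\alpha v}\omega_0^n\le A\qquad\text{for all }v\in\operatorname{PSH}(X,\omega_0)\text{ with }\sup v=0.\tag{2.1}$$
The second is Kołodziej's estimate, in the uniform version of Di Nezza–Guedj–Guenancia [DGG23, Theorem A].

**2.2. Uniform estimate.** *Let $\eta$ be a Kähler form on a compact manifold of dimension $n$, and let $\mu$ be a smooth probability volume form. Assume that $\int e^{-\alpha u}d\mu\le A'$ for all $u\in\operatorname{PSH}(\eta)$ with $\sup u=0$. If $\varphi$ is smooth, $\eta+i\partial\bar\partial\varphi>0$, and*
$$\frac{(\eta+i\partial\bar\partial\varphi)^n}{\int\eta^n}=g\,\mu,\qquad \|g\|_{L^2(\mu)}\le B,$$
*then $\operatorname{osc}\varphi\le M$, where $M$ depends only on $n,\alpha,A',B$.*

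It matters here that $M$ does not depend on the volume of $\eta$. We also need a smoothing lemma.

**2.3. Lemma.** *Assume that $K_X^{-1}$ is nef. Let $\psi$ be an $\varepsilon$-weight with $e^{-a\psi}$ integrable, where $a>0$. There is a smooth $2\varepsilon$-weight $\psi'\ge\psi$ such that $\int e^{-a\psi'}\omega_0^n\ge\frac12\int e^{-a\psi}\omega_0^n$.*

*Proof.* Let $\chi$ be a smooth $\varepsilon$-weight. The functions $\max(\psi,\chi-k)$ are bounded $\varepsilon$-weights which decrease to $\psi$ as $k\to\infty$. Each has zero Lelong numbers, and is therefore a decreasing limit of smooth $2\varepsilon$-weights ([Dem92], [BK07]). Now apply monotone convergence twice. ∎

We turn to the proof of 1.1. Fix $0<\delta\le1/3$ and a smooth $\delta$-weight $\chi$. The constants $C_i$ and $M$ below depend only on $(X,\omega_0)$, and in particular not on $\delta$.

*Step 1. Choice of a volume form.* By hypothesis we can find $\varepsilon>0$ and an $\varepsilon$-weight $\psi$ such that
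$$\varepsilon\le s\delta,\qquad\text{where}\quad s=\frac1{\operatorname{Ent}(\psi)+\operatorname{osc}\chi+2}\le\frac12 .$$
Normalize $\psi$ by $\int e^{-\psi}\omega_0^n=1$. Jensen's inequality for the probability measure $e^{-\psi}\omega_0^n$ gives
$$\int_Xe^{-(1-s)\psi}\omega_0^n\ge e^{-s\operatorname{Ent}(\psi)}.$$
Take $\psi'$ from Lemma 2.3 with $a=1-s$. Let $\mu$ be the smooth probability volume form proportional to $e^{-(1-s)\psi'-s\chi}\omega_0^n$. Then
$$\mu\le2e^{s(\operatorname{Ent}(\psi)+\operatorname{osc}\chi)}e^{-(1-s)\psi}\omega_0^n\le6\,e^{-(1-s)\psi}\omega_0^n .$$

Put $\eta=s\omega_0$ and $\kappa=3\delta\le1$. The Ricci form of $\mu$ satisfies
$$\operatorname{Ricci}(\mu)=\theta+i\partial\bar\partial\big((1-s)\psi'+s\chi\big)\ge-(2\varepsilon+s\delta)\omega_0\ge-\kappa\eta.\tag{2.4}$$
Any $u\in\operatorname{PSH}(X,\eta)$ with $\sup u=0$ can be written $u=sv$ with $v$ as in (2.1). Hölder's inequality, with exponents $1/(1-s)$ and $1/s$, yields
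$$\int_Xe^{-\alpha u}d\mu\le6\Big(\int_Xe^{-\psi}\omega_0^n\Big)^{1-s}\Big(\int_Xe^{-\alpha v}\omega_0^n\Big)^{s}\le6A.\tag{2.5}$$
Thus mixing in a proportion $s$ of $\chi$ gives a uniform Skoda inequality for the class $s\omega_0$, at a cost in curvature of only $s\delta\,\omega_0$. The use of such an inequality for a shrinking class is modelled on Yang Li's work on Calabi–Yau degenerations [Li24].

*Step 2. The metric.* As in [DPS93], we apply the Aubin–Yau theorem ([Aub78], [Yau78]). It gives a Kähler metric $\Omega=\eta+i\partial\bar\partial\Phi$ with
$$\Omega^n=s^ne^{\kappa\Phi}\mu .$$
By (2.4),
$$\operatorname{Ricci}(\Omega)=\operatorname{Ricci}(\mu)-\kappa\,i\partial\bar\partial\Phi\ge-\kappa\Omega.\tag{2.6}$$
The measure $\nu=e^{\kappa\Phi}\mu$ has mass one, so $\int\Phi\,d\mu\le0$ by Jensen's inequality. The same inequality, applied to (2.5), gives
$$\alpha\int_X(\sup\Phi-\Phi)\,d\mu\le\log(6A).$$
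Hence $e^{\kappa\Phi}\le C_1:=(6A)^{1/\alpha}$.

Let $g$ be a smooth positive function with $\int g\,d\nu=1$ and $\|g\|_{L^2(\nu)}\le2$. By Yau's theorem there is a Kähler metric $\Omega+i\partial\bar\partial u$ with volume form $g\,\Omega^n$. We have
$$\|ge^{\kappa\Phi}\|_{L^2(\mu)}^2\le4C_1,\qquad\|e^{\kappa\Phi}\|^2_{L^2(\mu)}\le C_1 .$$
So (2.5) allows us to apply 2.2 to both $\Phi+u$ and $\Phi$, and we get
$$\operatorname{osc}u\le2M.\tag{2.7}$$

*Step 3. The diameter.* We use a variant of the auxiliary equation argument of [FGS20]. Distances and balls refer to $\Omega$.

Fix $x\in X$ and put $m=\nu(B(x,2))\le1$. Choose a smooth function $0\le b\le1$, supported in $B(x,2)$ and equal to $1$ on $B(x,1)$. Set
$$g=\frac{1+b/\sqrt m}{\int_X(1+b/\sqrt m)\,d\nu}.$$
The denominator lies in $[1,2]$. Hence $\|g\|_{L^2(\nu)}\le2$, and $g\ge1/(2\sqrt m)$ on $B(x,1)$. Let $u$ be the corresponding solution from Step 2, and let $r$ be the distance to $x$.

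By (2.7), the function $u-(2M+1)r^2$ attains its maximum on $X$ at a point $y\in B(x,1)$. Write $\Delta=\operatorname{Tr}_\Omega i\partial\bar\partial$. Since $\operatorname{Ricci}(\Omega)\ge-\Omega$, the Laplacian comparison theorem gives $\Delta r^2\le c_n$ on $B(x,1)$ in the barrier sense. Therefore
$$\Delta u(y)\le(2M+1)c_n .$$
On the other hand, the arithmetic-geometric mean inequality gives
$$n+\Delta u(y)\ge n\,g(y)^{1/n}\ge n\,(2\sqrt m)^{-1/n}.$$
It follows that $m\ge1/C_2$, for every $x$.

Along a minimizing geodesic whose length is the diameter, we can centre at least $\operatorname{diam}(X,\Omega)/4$ disjoint open balls of radius $2$. Thus $\operatorname{diam}(X,\Omega)\le4C_2$. The metric $\omega=\Omega/s$ lies in the class of $\omega_0$. By (2.6) and scale invariance,
$$\operatorname{diam}(X,\omega)^2\operatorname{Ricci}(\omega)\ge-48\,C_2^2\,\delta\,\omega .$$
Since $\delta$ is arbitrary, Criterion 1.1 is proved. ∎

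## 3. Polynomial integrability and the tameness principle

To prove tameness it is enough to find, for all small $t$, a $Ct$-weight $\psi$ such that
$$\psi\le C\log(1/t),\qquad\int_Xe^{-(1-t)\psi}\omega_0^n\le Ct^{-C},\tag{3.1}$$
with $C\ge1$ independent of $t$. Indeed, subtract $C\log(1/t)$ from $\psi$ and use $Ct$ as the new parameter. For a nonpositive weight, the integral decreases when the parameter increases.

It follows that tameness is independent of $\omega_0$. It is preserved by products, because weights can be added. It also descends from a finite étale cover, by taking the maximum of a weight over each fibre.

*Proof of* 1.4 (a). Fix $\delta>0$ and a smooth $\delta$-weight $\chi$. Let $t$ be small and let $\psi\le0$ be as in the definition of tameness. Put
$$I(a)=\int_Xe^{-(1-a)\psi}\omega_0^n .$$
On $[t,1]$ this function is nonincreasing, and $1\le I\le t^{-N}$.

Let $J=\lfloor\frac12\log_2(1/t)\rfloor$, and consider the ratios $I(2^{j-1}t)/I(2^jt)$ for $J/2<j\le J$. There are at least $J/2$ of them, and their product is at most $t^{-N}\le2^{4NJ}$. So some number $a=2^jt$ in this range satisfies
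$$I(a/2)\le2^{8N}I(a).$$
Both $a$ and $t/a$ tend to $0$ with $t$.

The function $\widetilde\psi=(1-a)\psi+a\chi$ is an $\varepsilon$-weight for $\varepsilon=t+a\delta$. Its probability density $f$ satisfies
$$f\le e^{a\operatorname{osc}\chi}\,e^{-(1-a)\psi}/I(a).$$
Take $p=(1-a/2)/(1-a)$, so that $1+a/2\le p\le2$. Since $I(a)\ge1$, we find
$$\int_Xf^p\omega_0^n\le e^{2a\operatorname{osc}\chi}\,\frac{I(a/2)}{I(a)^p}\le2^{8N}e^{2a\operatorname{osc}\chi}.$$
By Jensen's inequality, $\operatorname{Ent}(\widetilde\psi)\le(p-1)^{-1}\log\int f^p\omega_0^n$. Consequently
$$\varepsilon H(\varepsilon)\le\Big(\frac ta+\delta\Big)\big(16N\log2+4a\operatorname{osc}\chi\big).$$
Letting $t\to0$ gives $\liminf\varepsilon H(\varepsilon)\le16N\delta\log2$. As $N$ does not depend on $\delta$, the result follows. ∎

*Proof of* 1.4 (b). We may pass to finite étale covers. So we assume that $X$ has the form $(*)$, with monodromy $\rho:\pi\to\operatorname{Aut}(Z)$, where $\pi=\pi_1(Y)$.

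*Reduction of the monodromy.* By [Bea83] we may assume that $\pi$ is abelian and $K_Y$ is trivial. The monodromy preserves the restriction to $Z$ of a Kähler class of $X$. By [Fuj78] and [Lie78], a subgroup of finite index therefore maps into $\operatorname{Aut}^0(Z)$. This group is linear algebraic, because $H^1(Z,\mathcal O_Z)=0$. After a further cover, $\rho$ takes its values in a connected commutative linear algebraic group
$$G=T\times U,\qquad T\simeq(\mathbb C^*)^k,\quad U\simeq\mathbb C^\ell .$$

Let $\lambda:\pi\to\mathbb C^*$ be a character. The class $\log|\lambda|\in H^1(Y,\mathbb R)$ is the real part of the class of a holomorphic $1$-form. Exponentiating a primitive gives a holomorphic function $\widetilde Y\to\mathbb C^*$ which transforms by a character of modulus $|\lambda|$. Doing this for each coordinate of $T$, we obtain a holomorphic map $F:\widetilde Y\to T$. After the change of trivialization $(y,z)\mapsto(y,F(y)^{-1}z)$, the monodromy lies in
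$$G_0=(S^1)^k\times U .$$

Write $u(g)$ for the $U$-component of $g\in G_0$. By a partition of unity, choose a smooth map $\sigma:\widetilde Y\to U$ such that
$$\sigma(\gamma y)=\sigma(y)+u(\rho(\gamma))\qquad(\gamma\in\pi).$$
Its derivatives of positive order are $\pi$-invariant, hence bounded with respect to a Kähler metric $\omega_Y$ on $Y$.

*Translates of a weight.* Let $L$ be a $G$-linearized ample line bundle on $Z$. Choose a metric $h_L$ on it with Kähler curvature form $\omega_Z$, and let $h_K$ be the metric induced by $\omega_Z$ on $K_Z^{-1}$. Define smooth functions $k_g$ and $l_g$ by
$$g^*h_K=h_Ke^{-k_g},\qquad g^*h_L=h_Le^{-l_g}.$$
Both bundles are differences of very ample linearized bundles. The group $U$ acts on the sections of the latter by matrices which, together with their inverses, are polynomial in $u$. Comparing with Fubini–Study metrics, we get
$$|k_g|+|l_g|\le C_0\log(2+|u(g)|)\qquad(g\in G_0).\tag{3.2}$$

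Let $\psi\le0$ be a $t$-weight on $(Z,\omega_Z)$ given by tameness. The singular metric $h_Kh_L^te^{-\psi}$ on the $\mathbb R$-line bundle $K_Z^{-1}\otimes L^t$ has semipositive curvature. So does its pull-back by $g$, which is $h_Kh_L^te^{-\psi_g}$ with
$$\psi_g=\psi\circ g+k_g+t\,l_g .$$

*An invariant envelope.* Let $\Psi$ be the upper semicontinuous regularization, on $\widetilde Y\times Z$, of
$$\sup_{g\in G_0}\Big[\psi_g(z)-C_0\log\big(1+t^2|u(g)+\sigma(y)|^2\big)\Big].$$
For $y$ in a fixed compact set mapping onto $Y$, we have
$$\psi(z)-C\le\Psi(y,z)\le C\log(1/t).\tag{3.3}$$
The lower bound comes from $g=1$. The upper bound follows from (3.2) and the inequality $2+|u|\le Ct^{-1}(1+t^2|u+\sigma(y)|^2)$.

The function $\xi\mapsto\log(1+t^2|\xi|^2)$ has gradient $O(t)$ and Hessian $O(t^2)$, uniformly on $U$. Hence every term of the supremum defines a metric of curvature at least $-Ct\,\omega_Y$. The same then holds for $h_Kh_L^te^{-\Psi}$.

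Pull-back by $\gamma\in\pi$ sends the metric indexed by $g$ to the one indexed by $g\rho(\gamma)$. Thus $h_Kh_L^te^{-\Psi}$ is $\pi$-invariant. It descends to a singular metric on $K_X^{-1}\otimes\mathcal L^t$, where $\mathcal L$ is the line bundle on $X$ induced by $L$.

Dividing by the $t$-th power of a fixed smooth metric on $\mathcal L$, we obtain a $Ct$-weight on $X$. Over our compact set it differs from $\Psi$ by a function bounded independently of $t$. By (3.3) and Fubini's theorem it satisfies (3.1), so $X$ is tame. ∎

## 4. Proof of the main theorem

By 1.1 and 1.4, and because tameness is independent of $\omega_0$ and stable under products, it suffices to prove that each $Z_i$ is tame. We write $Z$ for $Z_i$. From now on $n$, $\omega_0$ and $\theta$ refer to $Z$. The bundle $K_Z^{-1}$ is nef, being a restriction of the anticanonical bundle of $(*)$.

*Proof of* 1.3 (a). Let $mD$ be the divisor of $\sigma\in H^0(Z,K_Z^{-m})$. Scale $\sigma$ so that the $0$-weight $\psi=\frac1m\log|\sigma|^2$ is nonpositive.

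On a log resolution of $(Z,D)$, the measure $e^{-(1-t)\psi}\omega_0^n$ is locally bounded by a constant times
$$\prod_j|z_j|^{2k_j-2(1-t)d_j}\,dV.$$
Here $k_j\ge0$ are the coefficients of the relative canonical divisor, and $d_j$ are those of the pull-back of $D$. Log canonicity means that $d_j\le k_j+1$, whence $k_j+1-(1-t)d_j\ge t$. The integral is therefore $O(t^{-n})$. ∎

*Proof of* 1.3 (b). A smooth nonpositive $0$-weight works for every small $t$. ∎

Case (c) includes surfaces whose anticanonical divisor is not log canonical. We handle them by cutting off the poles at depth $O(\log(1/t))$. The gluing is a quantitative form of Richberg's method [Ric68]. Related constructions of metrics near a divisor are due to Brunella [Bru10] and Koike [Koi17].

**4.1. Proposition.** *Let $Z$ be a projective manifold, and let $D\sim_{\mathbb Q}-K_Z$ be effective. Let $p:Z'\to Z$ be a composition of blow-ups with smooth centres such that $S=p^{-1}(\operatorname{Supp}D)$ is a simple normal crossing divisor. Assume that $S$ is covered by open sets $U_j\subset Z'$ carrying smooth functions $w_j$ with*
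$$p^*\theta+i\partial\bar\partial w_j\ge0\ \text{ on }U_j,\qquad w_j=w_k\ \text{ on }S\cap U_j\cap U_k .$$
*Then $Z$ is tame.*

*Proof.* The standard construction of Kähler metrics on blow-ups gives a Kähler form $\omega'$ on $Z'$ and an $\omega_0$-plurisubharmonic function $v\le0$ on $Z$ such that
$$\omega'=p^*(\omega_0+i\partial\bar\partial v)$$
outside the exceptional locus. Let $d$ be the $\omega'$-distance to $S$. The divisor $D$ defines a function $\psi_0\le0$ on $Z'$ with
$$p^*\theta+i\partial\bar\partial\psi_0\ge0,\qquad\psi_0\ge C\log d-C.\tag{4.2}$$

Choose finitely many open sets $V_j\Subset W_j\Subset U_j$ such that the $V_j$ cover $S$. Choose smooth functions $-1\le\tau_j\le0$, equal to $0$ on $V_j$ and to $-1$ outside a compact subset of $W_j$. Fix $c_1>0$ with $c_1\,i\partial\bar\partial\tau_j\ge-\omega'$ for all $j$.

Since $w_j-w_k$ is smooth and vanishes on $S$, it is $O(d)$ on $\overline W_j\cap\overline W_k$. So there is $c_2>0$ such that, for small $t$, the set $N_t=\{d<c_2t\}$ lies in $\bigcup V_j$ and
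$$|w_j-w_k|\le c_1t/2\quad\text{on }N_t\cap\overline W_j\cap\overline W_k .$$
For $x\in N_t$ put
$$w(x)=\max\{\,w_j(x)+c_1t\,\tau_j(x)\ :\ x\in W_j\,\}.$$
Near a point of $N_t\cap\partial W_j\cap V_k$, the term of index $j$ is smaller than the term of index $k$. Hence $w$ is continuous and satisfies $p^*\theta+i\partial\bar\partial w\ge-t\omega'$. It is also bounded independently of $t$.

By (4.2), we can choose $B=C'\log(1/t)$ so that $w-B\le0$ on $N_t$ and $w-B\le\psi_0$ on $N_t\cap\{d\ge c_2t/2\}$. Define $u=\max(\psi_0,w-B)$ on $N_t$, and $u=\psi_0$ elsewhere. Then
$$p^*\theta+i\partial\bar\partial u\ge-t\omega',\qquad-C\log(1/t)\le u\le0 .$$

On the open set where $p$ is an isomorphism, $\psi=u+tv$ satisfies $\theta+i\partial\bar\partial\psi\ge-t\omega_0$. As it is nonpositive, it extends to a $t$-weight on $Z$. For small $t$, (2.1) gives
$$\int_Ze^{-(1-t)\psi}\omega_0^n\le t^{-C}\int_Ze^{-tv}\omega_0^n\le C''t^{-C}.$$
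Thus $Z$ is tame. ∎

*Proof of* 1.3 (c). If $\dim Z\le1$, or if $Z$ is a surface with $K_Z^2>0$, then $K_Z^{-1}$ is semiample and (b) applies. So let $Z$ be a rational surface with $K_Z^{-1}$ nef and $K_Z^2=0$.

By Riemann–Roch there is a divisor $D\in|-K_Z|$. Nefness and $D^2=0$ imply $D\cdot D_j=K_Z\cdot D_j=0$ for every component $D_j$. The divisor $D$ is connected, since $H^1(Z,\mathcal O(-D))=H^1(Z,K_Z)=0$. Its multiplicities are coprime, since $Z$ contains a $(-1)$-curve $E$ and $D\cdot E=1$. Hence $D$ is an indecomposable divisor of canonical type, and it belongs to Kodaira's list of fibre types (see [Sak01]).

If $D$ has type $I_k$ with $k\ge0$, it is reduced with only ordinary nodes. Then $(Z,D)$ is log canonical, and (a) applies.

For each of the other types, an embedded resolution $p:Z'\to Z$ turns the support of $D$ into a simple normal crossing tree $S$ of smooth rational curves. The bundle $p^*K_Z^{-1}$ has degree zero on every component, so it is trivial on $S$. Extend a trivializing section locally to nowhere vanishing holomorphic sections $\sigma_j$ on open subsets of $Z'$. The functions $w_j=\log|\sigma_j|^2$ agree on $S$ and satisfy $p^*\theta+i\partial\bar\partial w_j=0$. Proposition 4.1 shows that $Z$ is tame, which completes the proof of Theorem 1.3. ∎

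## 5. Further remarks

Yau's theorem identifies hermitian semipositivity of $K_X^{-1}$ with the existence of a Kähler metric of semipositive Ricci curvature. We obtain the following counterpart for nefness.

**5.1. Corollary.** *Let $X$ be a compact Kähler surface, a compact Kähler threefold which is not rationally connected, or a projective manifold of Calabi–Yau type of any dimension. The following are equivalent:*

(a) *$K_X^{-1}$ is nef;*

(b) *some Kähler class of $X$ is almost Ricci semipositive;*

(c) *every Kähler class of $X$ is almost Ricci semipositive.*

*Proof.* Assume (a). In the first two cases the rationally connected factor has dimension at most two, and Theorem 1.3 gives (c). In the third case, the proof of 1.3 (a) shows directly that $X$ is tame, so 1.4 (a) and 1.1 give (c). Clearly (c) implies (b).

Assume (b), and let $\omega$ be a metric in the given class with $\operatorname{diam}(X,\omega)^2\operatorname{Ricci}(\omega)\ge-\kappa\omega$, where $\kappa\le1$. Bishop's inequality bounds the volume by a dimensional constant times $\operatorname{diam}(X,\omega)^{2n}$. Since the volume is fixed, the diameter has a positive lower bound independent of $\kappa$. Thus $2\pi c_1(X)+C\kappa[\omega]$ has a smooth semipositive representative for every small $\kappa$, and (a) follows. ∎

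**5.2. Remark.** In the situation of Theorem 1.3, rescale the metrics to diameter one and let $\kappa\to0$. A subsequence of the pointed universal covers converges in the Gromov–Hausdorff sense to a space with cocompact isometry group. The splitting theorem of Cheeger and Colding [CC96], combined with the argument of [CG71], shows that this space is an isometric product $\mathbb R^k\times N$ with $N$ compact. This is an asymptotic splitting of the kind proposed in [CDP15]. The limit may be collapsed, and we do not identify its factors.

**5.3. Remark.** The function $H(\varepsilon)$ is unbounded in general, already for the example discussed in [CDP15].

Suppose that $\varepsilon$-weights $\psi_\varepsilon$, normalized by $\int e^{-\psi_\varepsilon}\omega_0^n=1$, have bounded entropy along a sequence $\varepsilon\to0$. The densities are then uniformly integrable, so they cannot tend to zero in measure along any subsequence. The functions $\psi_\varepsilon-\sup\psi_\varepsilon$ are relatively compact in $L^1$, so $\sup\psi_\varepsilon$ stays bounded. By Fatou's lemma, a subsequential limit is a $0$-weight $\psi$ with $e^{-\psi}$ integrable.

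Now take the ruled surface associated with the non-split extension of $\mathcal O$ by $\mathcal O$ on an elliptic curve. By [DPS94], the only positive current in $c_1(X)$ is twice the current of integration on a section. No such $\psi$ can exist, and so $H(\varepsilon)\to\infty$. Corollary 5.1 nevertheless applies to this surface. It also applies to all rational surfaces whose anticanonical bundle is nef without being semipositive, for which we refer to [Koi17] and [CFSTZ26].
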